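\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sosupp}{sosupp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $f_2$ and $f_3$ be the weighted sums of the squares and of the cubes of
unknown real forms $q_1,\ldots,q_m$. Do these two sums determine the $q_i$?
Taveira Blomenhofer proved that they do if the weights are positive, the
$q_i$ are linearly independent and the Sum-of-Squares support of $f_2$ has no
cubic relations. His proof combines the facial structure of Gram spectrahedra
with Jennrich's uniqueness theorem. We give a short proof that invokes neither
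result. The addends are read off from the single equation
$(\frac12\partial_Lf_2)^2=\frac13\partial_Lf_3$, which is solved by comparing
coefficients. Minimality of the rank and correctness of the recovery algorithm
follow from the same derivatives.
\end{abstract}

\title[Powers-of-forms decomposition from one equation]
{Unique powers-of-forms decompositions from one quadratic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Waring decomposition writes a form as a weighted sum of powers of other
forms. Powers of linear forms correspond to symmetric tensor decomposition,
powers of quadratic forms describe the moments of mixtures of centered
Gaussians \cite{GHK}, and the general case arises in the reconstruction of
arithmetic circuits \cite{GKS,BHKX}. In each setting, one looks for conditions
under which the decomposition is unique and can be computed.

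For linearly independent linear forms, uniqueness goes back to Jennrich
\cite{Harshman}. The usual proof is also an algorithm: it diagonalizes a
random pencil of matrices, cf.\ Leurgans, Ross and Abel \cite{LRA}. Other
approaches use the factorization of the Hessian determinant \cite{Kayal},
Harrison's center algebra \cite{Harrison,HLYZ} or rank arguments
\cite[Appendix~B]{KO}.

Taveira Blomenhofer \cite{TB23,TB25} obtained an algorithmic uniqueness
theorem for addends of any degree $k$, by a semidefinite reduction to the
linear case. The setting is as follows. Given real forms $f_2,f_3$ of degrees
$2k,3k$ in $X=(X_1,\ldots,X_n)$, a \emph{powers-of-forms (POF) decomposition}
of \emph{rank} $m\ge1$ is a pair of identities
\begin{equation}\label{eq:pof}
  f_d=\sum_{i=1}^m\lambda_iq_i^d\qquad(d=2,3),
\end{equation}
with \emph{addends} $q_i\in\R[X]_k$ and \emph{weights} $\lambda_i\ge0$. The
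order of the terms is disregarded.

\subsection{Overview of contributions and main results}

This paper gives a simpler proof of the main theorem of \cite{TB23}. Its
hypothesis concerns the \emph{Sum-of-Squares support}
\[
  \sosupp f_2:=\{p\in\R[X]_k\mid f_2-\varepsilon p^2
  \text{ is a sum of squares for some }\varepsilon>0\}.
\]
For a subspace $U\subseteq\R[X]_k$, let $U^d$ be the span of all products of
$d$ elements of $U$.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{TB23}}]\label{thm:intro}
Let $f_2,f_3$ be forms of degrees $2k,3k$. Put $U:=\sosupp f_2$ and
$N:=\dim U$, and suppose that
\begin{equation}\label{eq:hyp}
  \dim U^3=\binom{N+2}{3}.
\end{equation}
Then at most one decomposition \eqref{eq:pof} has positive weights and
linearly independent addends. If there is one, then it is the only POF
decomposition of minimum rank, and Algorithm~\ref{algo} finds it efficiently.
\end{theorem}

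Algorithm~\ref{algo} is the algorithm of \cite{TB23}, and ``efficiently'' has
the same meaning as there. Arithmetic is exact, the solver for semidefinite
programs (SDPs) is a black box, and all other steps are linear algebra of size
polynomial in the number of coefficients of the input. One random direction is
drawn, and the output is correct with probability $1$.

Our proof describes the decomposition directly. Condition \eqref{eq:hyp}
allows us to differentiate $f_2$ and $f_3$ along any linear functional $L$ on
$U$. We show that the addends are exactly the forms $\frac12\partial_Lf_2$,
where $L\ne0$ solves
\begin{equation}\label{eq:key}
  \left(\tfrac12\partial_Lf_2\right)^2=\tfrac13\partial_Lf_3 .
\end{equation}

\subsection{Relevance of results}

The theorem, the algorithm and the idea of treating a basis of $U$ as a set of
variables are due to Taveira Blomenhofer. Our contribution is to remove the
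two results on which his proof rests. Statement numbers and comparisons refer
to the arXiv version \cite{TB23}.

The first is the facial structure of spectrahedra
\cite[Proposition~2.1]{TB23}, quoted from Ramana and Goldman \cite{RG}. It
identifies $U$ with the image of a relative interior point of the Gram
spectrahedron, and the argument allows $U$ to be larger than the span of the
addends. We show in a few lines that, under \eqref{eq:hyp}, the addends of
\emph{every} representation of $f_2$ span $U$. This gives the rank bound and
shows that any solution of the SDP will do. The same fact can be deduced from
a dimension formula of Scheiderer \cite[Corollary~3.9]{Scheiderer}, which is
itself derived from the facial theory.

The second is the theorem for linear forms \cite[Theorem~A.1]{TB23}, where
uniqueness is deduced from the analysis of a randomized eigenvalue
computation. We replace it by \eqref{eq:key}, so that uniqueness needs no
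generic choice, determinant or spectral argument. Eigenvectors occur only when
we verify the algorithm, which computes them, and by then they are already
known.

Equation \eqref{eq:key} is related to two familiar ideas: looking for pure
powers among the derivatives of a form, as in \cite{LMR}, and splitting a form
by means of an associated algebra and its idempotents, as in
\cite{Harrison,HLYZ} (see also \cite{BDHR}). Here the derivative of $f_2$
supplies the square root of the derivative of $f_3$. As a result, no algebra
has to be constructed, and each addend appears together with its scale and its
weight.

\section{Preliminaries}

\noindent\textit{Notation.}
We write $U^\vee$ for the dual space of $U$ and $[X]_k$ for the column vector
of monomials of degree $k$. A \emph{Gram matrix} of $f_2$ is a positive
semidefinite matrix $G$ with $f_2=[X]_k^TG[X]_k$. A \emph{representation} of
$f_2$ is an identity $f_2=\sum_i\lambda_iq_i^2$ with $q_i\in\R[X]_k$ and all
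$\lambda_i>0$. From now on, $f_2$ is a nonzero sum of squares, since
Theorem~\ref{thm:intro} is vacuous otherwise.

\subsection{The Sum-of-Squares support}

By definition, $U=\sosupp f_2$ is the set of all forms that occur as an addend
in some representation of $f_2$. It contains $0$ and is closed under scaling.
It is closed under addition because
\[
  4f_2-\varepsilon(p+q)^2
  =2(f_2-\varepsilon p^2)+2(f_2-\varepsilon q^2)+\varepsilon(p-q)^2
\]
is a sum of squares for $p,q\in U$ and small $\varepsilon>0$. Thus $U$ is a
subspace, of dimension $N\ge1$.

\subsection{Derivatives}\label{sec:derivatives}

Assume \eqref{eq:hyp} and let $u=(u_1,\ldots,u_N)^T$ be any basis of $U$. The
$\binom{N+2}{3}$ cubic monomials in $u$ span $U^3$, so they are linearly
independent. So are the quadratic monomials, as one sees by multiplying a
relation by $u_1$. Hence, for $d\le3$, every element of $U^d$ is a form of
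degree $d$ in $u$ in exactly one way, and we may apply to it the formal
derivative
\[
  \partial_L:=\sum_{a=1}^N L(u_a)\frac{\partial}{\partial u_a}
  \qquad(L\in U^\vee).
\]
The chain rule gives $\partial_Lp^d=d\,L(p)\,p^{d-1}$ for $p\in U$. Since
$d$-th powers span $U^d$, this also shows that $\partial_L$ does not depend on
the basis. Consequently, if $d\in\{2,3\}$ and $f_d=\sum_i\lambda_iq_i^d$ with
$q_i\in U$, then
\begin{equation}\label{eq:diff}
  \tfrac1d\,\partial_Lf_d=\sum_i c_i\,q_i^{d-1},
  \qquad\text{where } c_i:=\lambda_iL(q_i).
\end{equation}

\section{Uniqueness and algorithm for POF decomposition}

\subsection{Overview of ideas and techniques}

We use \eqref{eq:diff} three times. For $d=2$, it shows that a functional
which vanishes on the addends of one representation vanishes on the addends of
all of them. For $d=2,3$ together, it turns \eqref{eq:key} into
$(\sum_ic_iq_i)^2=\sum_ic_iq_i^2$, which singles out one addend. One more
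derivative gives the eigenvectors that the algorithm computes.

\subsection{Uniqueness}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}[(a)]
\item The addends of every representation of $f_2$ span $U$.
\item Let \eqref{eq:pof} be a decomposition with positive weights and linearly
independent addends. Then its terms $(q_i,\lambda_i)$ are exactly the pairs
$(q,1/L(q))$ with $q=\frac12\partial_Lf_2$, where $L\in U^\vee$ runs through
the nonzero solutions of \eqref{eq:key}.
\item In the situation of {\rm(b)}, Algorithm~\ref{algo} returns these pairs
efficiently.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
(a) Suppose that $L\in U^\vee$ vanishes on the addends of one representation.
Then $\partial_Lf_2=0$ by \eqref{eq:diff}. For any representation
$f_2=\sum_j\mu_jp_j^2$, it follows that
\[
  0=L\left(\tfrac12\partial_Lf_2\right)=\sum_j\mu_jL(p_j)^2 .
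\]
So $L$ vanishes on the addends of all representations, that is, $L=0$.

(b) By (a), the $q_i$ form a basis of $U$. By \eqref{eq:diff}, equation
\eqref{eq:key} reads
\[
  \Big(\sum_ic_iq_i\Big)^2=\sum_ic_iq_i^2 .
\]
The products $q_iq_j$ with $i\le j$ are linearly independent, so this means
$c_i^2=c_i$ for all $i$ and $c_ic_j=0$ for $i\ne j$. Thus $L\neq0$ is a
solution if and only if one $c_i$ equals $1$ and the others vanish. The
nonzero solutions are therefore the functionals $L_1,\ldots,L_m$ defined by
$L_i(q_j)=\delta_{ij}/\lambda_i$, and they satisfy
\begin{equation}\label{eq:solutions}
  \tfrac12\partial_{L_i}f_2=q_i,\qquad
  \tfrac13\partial_{L_i}f_3=q_i^2,\qquad
  L_i(q_i)=1/\lambda_i .
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose there is a decomposition with positive weights and linearly
independent addends. Part (b) describes it in terms of $f_2$ and $f_3$ alone,
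so it is unique. Its rank is $N$ by (a). Again by (a), any POF decomposition
has at least $N$ terms of positive weight. If its rank is $N$, then all
weights are positive and the addends form a basis of $U$, so it is the same
decomposition. The remaining claim is (c), which is proved below.
\end{proof}

\subsection{Algorithm}

\begin{algo}[{\cite[Algorithm 1 and Appendix A]{TB23}}]\label{algo}
\leavevmode\par
\noindent\textbf{Input:} Forms $f_2,f_3$ as in Theorem~\ref{thm:main}(b).\par
\noindent\textbf{Output:} $\{(q_1,\lambda_1),\ldots,(q_m,\lambda_m)\}$.\par
\noindent\textbf{Procedure:}
\begin{enumerate}[1.]
\item Find a Gram matrix $G$ of $f_2$ with the SDP solver. Compute a basis $u$
of the space $\{w^T[X]_k\mid w\in\im G\}$.
\item Solve linear systems to express $f_2$ and $f_3$ as forms in $u$.
\item Choose $v\in U^\vee$ by drawing $(v(u_1),\ldots,v(u_N))$ from a
distribution with a density. Compute the symmetric matrices $M,M_v$ with
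$f_2=u^TMu$ and $\frac13\partial_vf_3=u^TM_vu$.
\item For each eigenvalue $\mu$ of the problem $M_vx=\mu Mx$, take an
eigenvector $x$, put $b:=u^TMx$ and record the addend $\mu b/v(b)$.
\item Solve the linear system $f_2=\sum_i\lambda_iq_i^2$ for the weights.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(c)}]
Write $G=\sum_jw_jw_j^T$, where the $w_j$ span $\im G$. Then
$f_2=\sum_j(w_j^T[X]_k)^2$, so $u$ is a basis of $U$ by (a). By
Section~\ref{sec:derivatives}, Steps 2 and 3 are well defined.

The vectors $x_i:=(L_i(u_1),\ldots,L_i(u_N))^T$ form a basis of $\R^N$, and
$\frac12\partial_{L_i}(u^TSu)=u^TSx_i$ for every symmetric matrix $S$. Since
formal derivatives commute, \eqref{eq:solutions} gives
\[
  u^TMx_i=q_i,\qquad
  u^TM_vx_i=\tfrac16\partial_v\partial_{L_i}f_3
           =\tfrac12\partial_vq_i^2=v(q_i)\,q_i .
\]
Hence $M$ is invertible and $M_vx_i=v(q_i)Mx_i$. For $v$ outside finitely many
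hyperplanes, the eigenvalues $v(q_i)$ are distinct and nonzero. The
eigenvector chosen for $v(q_i)$ is then $tx_i$ with $t\ne0$, so Step 4 finds
$b=tq_i$ and records $q_i$. Step 5 returns the weights because the $q_i^2$ are
linearly independent. Finally, every matrix that occurs has at most
$\dim\R[X]_{3k}$ rows and columns.
\end{proof}

\begin{remark}
The proof also covers the algorithm exactly as it is written in \cite{TB23}.
There, $G$ is taken in the relative interior of the set of Gram matrices,
which is one admissible choice in Step 1. The $u_a$ are renamed as unknowns
$Y_a$ after Step 2 and substituted back at the end. The subroutine for linear
forms starts by choosing a basis for the span of the partial derivatives of
$Y^TMY$. As $M$ is invertible, this only replaces $u$ by another basis of $U$,
and our argument holds for every basis.
\end{remark}

\section{Interpretation of Requirements}

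The following consequence is not needed for the proof. It explains why the
facial theory could be avoided: under \eqref{eq:hyp}, the Gram spectrahedron
is a single point. For this implication, cf.\ also
\cite[Corollary~3.9]{Scheiderer}.

\begin{prop}\label{prop:equiv}
Let $f_2=\sum_{i=1}^m\lambda_iq_i^2$ with positive weights and linearly
independent addends. Then \eqref{eq:hyp} holds if and only if $f_2$ has
exactly one Gram matrix and the cubic monomials in $q_1,\ldots,q_m$ are
linearly independent.
\end{prop}

\begin{proof}
Let $w_p$ denote the coefficient vector of a form $p$. The Gram matrices of
$f_2$ are the matrices $\sum_j\mu_jw_{p_j}w_{p_j}^T$ that come from
representations $f_2=\sum_j\mu_jp_j^2$. The image of such a matrix is spanned
by the $w_{p_j}$.

Assume \eqref{eq:hyp}. By Theorem~\ref{thm:main}(a), $q=(q_1,\ldots,q_m)^T$ is
a basis of $U$, so its quadratic and cubic monomials are linearly independent.
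Let $W$ have the columns $w_{q_i}$. All $p_j$ lie in $U$, so every Gram matrix
equals $WSW^T$ for a symmetric $S$ with $q^TSq=f_2$. This forces
$S=\diag(\lambda_1,\ldots,\lambda_m)$.

Conversely, if there is only one Gram matrix, then the addends of all
representations span the same space. Hence $q$ is a basis of $U$, and the
independence of its cubic monomials is \eqref{eq:hyp}.
\end{proof}

Thus Theorem~\ref{thm:intro} applies precisely when $f_2$ is uniquely
Sum-of-Squares representable and the addends have no cubic relation. Note that
Algorithm~\ref{algo} assumes \eqref{eq:hyp}. To certify this condition for a
given input, one must also check that the matrix found in Step 1 is the only
Gram matrix.

\end{document}
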